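# A complete complexity dichotomy for d-Cut on H-free graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

A *d*-cut is an edge cut in which every vertex is incident with at most *d* cut edges. For every d ≥ 2, the complexity of finding a *d*-cut in an H-free graph was open in three cases, up to isolated vertices: H = 2P₄, P₆ and P₇. We settle all three. The problem is polynomial-time solvable on 2P₄-free graphs and on P₆-free graphs for every d. On P₇-free graphs it is polynomial-time solvable for d ≤ 7 and NP-complete for d ≥ 8. This completes the classification for all H and all d ≥ 2.

## 1. Introduction

For a fixed integer d ≥ 1, the problem **d-Cut** asks whether the vertices of a connected graph can be partitioned into two non-empty sets so that every vertex has at most d neighbours in the other set. The case d = 1 is Matching Cut. The problem is NP-complete for every d (Chvátal [3]; Gomes and Sau [7]).

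A graph is *H-free* if it has no induced subgraph isomorphic to H. We write P_t for the t-vertex path, + for disjoint union, sH for s disjoint copies of H, and ⊆ᵢ for the induced subgraph relation.

### Previous results

**Theorem A.** Let d ≥ 2. On H-free graphs, d-Cut is

- polynomial-time solvable if H ⊆ᵢ sP₁+P₅ or H ⊆ᵢ sP₁+P₃+P₄ for some s (Lucke, Momeni, Paulusma and Smith [10]);
- NP-complete if H contains a cycle (Feghali, Lucke, Paulusma and Ries [6]), an induced 3P₂ [10], or an induced K₁,₃ ([10] for d ≥ 3; Ahn, Eagling-Vose, Lucke, Paulusma and Smith [1] for d = 2).

The remaining cases 2P₄, P₆ and P₇ are recorded as open, for every d ≥ 2, in [10], [1] and [4]. The case d = 1 behaves differently: Matching Cut is polynomial-time solvable on P₈-free graphs [9] and NP-complete on P₁₄-free graphs [8].

### New results

**Theorem 1.** Let d ≥ 1 be fixed.

1. d-Cut is polynomial-time solvable on 2P₄-free graphs.
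2. d-Cut is polynomial-time solvable on P₆-free graphs.
3. On P₇-free graphs, d-Cut is polynomial-time solvable if d ≤ 7 and NP-complete if d ≥ 8.

**Theorem 2 (dichotomy).** Let d ≥ 2 and let H be a graph. Then d-Cut on H-free graphs is polynomial-time solvable if, for some s ≥ 0,

- H ⊆ᵢ sP₁+2P₄, or
- H ⊆ᵢ sP₁+P₆, or
- d ≤ 7 and H ⊆ᵢ sP₁+P₇.

In all other cases it is NP-complete.

The method also applies to **Disconnected Perfect Matching** [2], which asks for a perfect matching that contains a matching cut. For P_t-free graphs, t = 7 is the first open case in [8, Table 1].

**Corollary 3.** The inclusion-minimal matching cuts of a connected P₇-free graph can be listed in polynomial time. Hence Disconnected Perfect Matching is polynomial-time solvable on these graphs.

### Method

We build on the two ideas of Feghali's note on Matching Cut [5].

The first is that a cut has only polynomially many restrictions to the neighbourhood of a bounded set. Feghali applies this to a dominating set of the graph. We apply it to the two sides of an unknown minimal cut. Either one side has a small dominating set, or the absence of such a set produces long induced paths that constrain the rest of the graph.

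The second is that large cliques cannot be cut and also keep induced paths short. Our hardness proof uses two cliques and an independent set, a layout also used for 3P₂-free graphs in [10].

The degrees of our polynomials depend on d, and we do not optimise them.

## 2. Preliminaries

Throughout, d is fixed and G is a connected graph with n ≥ 2 vertices. For a vertex set S, let N[S] be its closed neighbourhood and let N(S) = N[S]∖S. Two disjoint sets are *complete* to each other if all edges between them are present.

In a red–blue colouring, a *cross edge* is an edge whose ends have different colours. A *d-colouring* is a red–blue colouring in which every vertex is incident with at most d cross edges. Thus G has a d-cut exactly when it has a d-colouring that uses both colours.

We denote the colour classes by R and B. Let ∂S be the set of vertices joined by a cross edge to a vertex of S. In a d-colouring, |∂S| ≤ d|S|.

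A d-colouring is *connected* if G[R] and G[B] are non-empty and connected.

**Lemma 4.** Every d-cut contains the set of cross edges of a connected d-colouring.

*Proof.* Take an inclusion-minimal edge cut contained in the d-cut. It is again a d-cut. If one of its sides were disconnected, the edges leaving one component of that side would form a smaller edge cut. ∎

The next lemma is the guessing argument of [5], extended to general d in [10].

**Lemma 5.** Fix m. In polynomial time one can compute:

(a) a list of pairs that contains (X, φ restricted to N[X]) for every set X of at most m vertices and every d-colouring φ;

(b) all d-colourings of a graph that has a dominating set of size at most m;

(c) all d-colourings in which some non-empty colour class induces a graph with a dominating set of size at most m.

*Proof.* For (a), choose X, the colours of its vertices, and for each x ∈ X its at most d neighbours of the other colour. There are O(n^{m(d+1)}) choices. Part (b) follows. In (c), if X is the dominating set, then the colour class consists of the vertices of N[X] that have the colour of X. ∎

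We say that we *guess* an object when we try polynomially many candidates, one of which is correct. Our algorithms discard inconsistent guesses and accept only when a d-cut is certain to exist.

## 3. 2P₄-free graphs

A connected P₄-free graph with at least two vertices has a disconnected complement [11]. So every connected P₄-free graph has a dominating set of size at most 2.

*Proof of Theorem 1(1).* Suppose G has a connected d-colouring φ. If G[R] or G[B] is P₄-free, Lemma 5(c) finds φ. Otherwise let P_R ⊆ R and P_B ⊆ B each induce a P₄, and put

Z = P_R ∪ P_B ∪ ∂(P_R ∪ P_B).

Then |Z| ≤ 8(d+1). No vertex of R∖Z has a neighbour in P_B, so G[R∖Z] is P₄-free. Likewise G[B∖Z] is P₄-free. Call the components of these two graphs *pieces*. Every edge between different pieces is a cross edge.

If G−Z is P₄-free, let T = ∅. Otherwise let Q induce a P₄ in G−Z, and let T be the union of the pieces that meet N[Q]. There are at most 4(d+1) such pieces. Put S = Z ∪ T. In both cases G−S is P₄-free; in the second case this is because N[Q] ⊆ S.

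We can guess S and the restriction of φ to N[S]. To see this, choose a dominating set of size at most 2 in each piece of T, and let D be their union. Guess Z, D and the colours on N[Z ∪ D]. Then T consists of the vertices outside Z that are equal or adjacent to a vertex of D of their own colour. Every vertex of N(T)∖Z has the colour opposite to that of its neighbours in T. This determines all colours on N[S].

Keep a guess only if G−S is P₄-free, both colours occur on S, and every vertex of S has at most d cross edges. For each component C of G−S, list the d-colourings of G[C] by Lemma 5(b). Look for one that agrees with the guess and gives each vertex of C at most d cross edges, counting the edges to S.

The cross edges at S are already fixed, so the choices for different components are independent. The guess therefore extends to a d-colouring exactly when every component has such a choice. ∎

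## 4. The structure of cuts in P₇-free graphs

In this section G is P₇-free. Put k = (d+1)(4d+10). A connected d-colouring is *small* if G[R] or G[B] has a dominating set of size at most k⁴, and *large* otherwise. Lemma 5(c) lists the small ones.

### 4.1 Frames

A *frame* for a d-colouring is a vertex set Y, partitioned into a set P and 2d+2 pairs called *legs*, such that:

- **(F1)** G[P] is connected, |P| ≤ 6, and P contains both colours.
- **(F2)** Each leg is an edge xy, where x has a neighbour in P and y has none. There are d+1 entirely red legs and d+1 entirely blue legs.
- **(F3)** Every cross edge of G[Y] has both ends in P.

In particular |Y| ≤ 4d+10.

**Lemma 6.** Every large connected d-colouring has a frame.

*Proof.* For v ∈ R, let D_j(v) be the ball of radius j around v in G[R]. Call v *rich* if there is no S ⊆ R with |S| ≤ k and D₂(v) ⊆ N[S].

Suppose that no red vertex is rich, and fix v ∈ R. We claim that for every j ≥ 0 there is S_j ⊆ R with |S_j| ≤ k^j and D_{j+1}(v) ⊆ N[S_j]. Take S₀ = {v}. Given S_j, the ball D_{j+2}(v) lies in the union of the balls D₂(s) with s ∈ S_j, and each of these is dominated by at most k red vertices. This proves the claim.

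Since G[R] is connected and P₇-free, R = D₅(v). So S₄ dominates G[R], which contradicts largeness. Hence there is a rich red vertex r and, symmetrically, a rich blue vertex b.

Let P be the vertex set of a shortest r–b path in G. It satisfies (F1). We add the legs one at a time. Let Y′ be the set built so far, and suppose that we need another red leg. The set S = (Y′ ∪ ∂Y′) ∩ R has at most k vertices, so there is y ∈ D₂(r)∖N[S].

Since r ∈ S, the vertices r and y have a red common neighbour x. Since y ∉ N[S], neither x nor y is in S. So both lie outside Y′ and have no blue neighbour in Y′. Moreover, y has no red neighbour in Y′. Thus xy can be added as a leg. Blue legs are added in the same way, using b. ∎

*Proof of Theorem 1(2).* Let G be P₆-free. It suffices to show that every connected d-colouring is small. Otherwise take a frame, a red leg xy and a blue leg x′y′. By (F2) and (F3), a shortest y–y′ path in G[P ∪ {x,y,x′,y′}] contains y, x, a red vertex of P, a blue vertex of P, x′ and y′. This is an induced path with at least six vertices, a contradiction. ∎

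### 4.2 Outside the frame

Fix a large connected d-colouring φ with a frame Y. Put X = Y ∪ ∂Y, so that |X| ≤ k.

**Lemma 7.** Let z ∉ Y have a neighbour in Y. Then G[Y ∪ {z}] has an induced path that starts at z and has at least four vertices. If z ∉ ∂Y, it has such a path with at least five vertices.

*Proof.* Say z is red. It has at most d blue neighbours, so some blue leg x′y′ contains no neighbour of z.

Suppose z has a neighbour in P. A shortest z–y′ path in G[P ∪ {z,x′,y′}] contains z, a blue vertex of P, x′ and y′. If z ∉ ∂Y, then its second vertex is a red vertex of P, which gives five vertices.

Now suppose z has no neighbour in P. Then it has a neighbour in some leg L. Let p ∈ P have the colour opposite to L. A shortest z–p path in G[{z} ∪ L ∪ P] contains z, a vertex of L, a vertex of P with the colour of L, and p.

If in addition z ∉ ∂Y, then L is red. A shortest z–x′ path in G[{z,x′} ∪ L ∪ P] then contains z, a vertex of L, a red vertex of P, a blue vertex of P, and x′. ∎

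**Lemma 8.** Every component C of G−N[X] is complete to N(C).

*Proof.* Otherwise there are a ∈ N(C) and an edge uu′ of C such that a is adjacent to u but not to u′. Note that a ∈ N[X]∖X.

We find an induced path with at least five vertices that starts at a and otherwise lies in X. If a has a neighbour in Y, apply the second statement of Lemma 7 to a. If not, then a has a neighbour z ∈ ∂Y∖Y; apply the first statement to z and prepend a.

Since u and u′ have no neighbour in X, prepending u′, u gives an induced path with at least seven vertices, a contradiction. ∎

For a component C of G−N[X], let R_C and B_C be the red and blue parts of N(C).

If |R_C| > d, then C is red by Lemma 8. If B_C = ∅, then C is also red, because G[B] is connected and meets X. The symmetric statements hold for blue. In these cases we call C *forced*.

Every other component satisfies 1 ≤ |R_C|, |B_C| ≤ d. Call it *tight* if R_C is complete to B_C, and *loose* otherwise.

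**Lemma 9.** There is a set Q of at most dk + 2d(4d+2)k² vertices such that every loose component lies in N[Q].

*Proof.* Take a maximal family C₁,…,C_m of loose components whose neighbourhoods are pairwise disjoint and disjoint from ∂X. Put Q = ∂X ∪ N(C₁) ∪ … ∪ N(C_m). Every loose component has a neighbour in Q, so it lies in N[Q] by Lemma 8. It remains to show that m ≤ (4d+2)k². Suppose not.

For each i, choose u_i ∈ C_i and non-adjacent vertices a_i ∈ R_{C_i} and b_i ∈ B_{C_i}. Each a_i has a neighbour in X, and all its neighbours in X are red because a_i ∉ ∂X. The same holds for b_i with blue. By pigeonhole, there are a red s ∈ X, a blue t ∈ X, and 4d+3 indices i for which sa_i and tb_i are edges.

Join two such indices i, j if a_ib_j or a_jb_i is an edge. This auxiliary graph has maximum degree at most 2d. So it has three pairwise non-adjacent indices, say 1, 2, 3.

The subgraph of G induced by s, t and the vertices a_i, u_i, b_i (i ≤ 3) contains the three paths s a_i u_i b_i t. Its only other possible edges are st, edges among the a_i, and edges among the b_i.

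If there are no edges among the a_i and none among the b_i, then b₁u₁a₁sa₂u₂b₂ is an induced P₇. Otherwise we may assume by symmetry that a₁a₂ is an edge. If b₂b₃ is an edge, then u₁a₁a₂u₂b₂b₃u₃ is an induced P₇. If it is not, then u₁a₁a₂u₂b₂tb₃ is one. Each case is a contradiction. ∎

A *template* is a partial colouring that uses both colours and in which every component C of the subgraph induced by the uncoloured vertices satisfies the following:

- C is complete to N(C);
- the red part R_C and the blue part B_C of N(C) are non-empty and complete to each other.

**Proposition 10.** For every fixed d, one can compute in polynomial time a list of templates such that every connected d-colouring of G extends one of them.

*Proof.* Include all small connected d-colourings. For a large one, guess X, the set Q of Lemma 9, and the colours on N[X ∪ Q]. This determines which components of G−N[X] are forced, loose and tight. It also determines the colours on N[X] and on the forced and loose components. Leave exactly the tight components uncoloured, and keep the result if it is a template. By Lemma 8, the correct guess is kept. ∎

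*Proof of Corollary 3.* Triangles are monochromatic in a 1-colouring. An uncoloured vertex of a template forms a triangle with a red and a blue vertex, so a template with an uncoloured vertex has no extension to a 1-colouring. Hence, for d = 1, the list in Proposition 10 contains every connected 1-colouring. By Lemma 4 it yields all minimal matching cuts.

A disconnected perfect matching exists exactly when G−V(M) has a perfect matching for some minimal matching cut M. This can be tested in polynomial time. ∎

## 5. An equivalent loading problem

An instance of **d-Loading** consists of:

- a bipartite graph F whose two classes are coloured red and blue;
- an integer *capacity* c(x) ≥ 0 for each vertex x, with c(x) + deg_F(x) ≤ d;
- a list of *items*, with repetitions allowed.

An item u has two non-empty *sides*, a red set R_u and a blue set B_u. They are complete to each other in F and satisfy |R_u| + |B_u| ≥ d+1.

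A *solution* chooses one side of each item so that every vertex x lies in at most c(x) chosen sides. An item *loads* the vertices of its chosen side, and the *load* of a vertex is the number of items that load it. The question is whether a solution exists.

**Proposition 11.** If d-Loading is polynomial-time solvable, then so is d-Cut on P₇-free graphs.

*Proof.* First test by brute force whether G has a d-cut with a side of at most d vertices. Assume that it has none.

Consider a template that extends to a d-colouring, and an uncoloured component C. We claim that |N(C)| ≥ d+1. In the extension, a vertex of R_C is adjacent to every blue vertex of N[C], and a vertex of B_C is adjacent to every red one. So |N[C]| ≤ 2d.

If |N(C)| ≤ d, take C′ ⊆ C of size min(|C|, d). Then both C′ and N(C′) have at most d vertices. So the edges leaving C′ form a d-cut, contrary to our assumption. This proves the claim.

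Now take each template from Proposition 10 in turn. Let F be the graph of cross edges on its coloured vertices, and put c(x) = d − deg_F(x). Discard the template if some capacity is negative or some uncoloured component C has |N(C)| ≤ d. Otherwise create one item with sides R_C and B_C for each vertex of each uncoloured component C.

Colouring that vertex blue corresponds to choosing R_C, and colouring it red corresponds to choosing B_C. The capacity constraints say exactly that every originally coloured vertex has at most d cross edges.

The remaining vertices then satisfy this bound automatically. If u ∈ C becomes red, each of its blue neighbours is also adjacent to any fixed vertex of R_C. The blue case is symmetric. So the template extends to a d-colouring exactly when the d-Loading instance has a solution. ∎

**Proposition 12.** d-Loading reduces in polynomial time to d-Cut on P₇-free graphs.

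*Proof.* We may assume that there is at least one item. Build G from F as follows.

1. Attach to each vertex x exactly d − c(x) − deg_F(x) new pendant vertices of the opposite colour.
2. Add isolated vertices until each colour class has at least 2d+1 vertices.
3. Turn the two colour classes into cliques K_R and K_B.
4. For each item u, add a vertex whose neighbourhood is R_u ∪ B_u.

The graph G is connected. The neighbourhood of an item vertex is a clique, so such a vertex can occur in an induced path only as an end. An induced path also has at most two vertices in each of K_R and K_B. Hence G is P₇-free.

A clique with at least 2d+1 vertices is monochromatic in every d-colouring. If K_R and K_B have the same colour, then so does every item vertex, because it has at least d+1 neighbours in them. So in a d-colouring that uses both colours we may assume that K_R is red and K_B is blue.

Interpret the colours of the item vertices as choices of sides, as in Proposition 11. A vertex x of F then has d − c(x) + load(x) cross edges. Every other clique vertex has at most one. An item vertex has at most d, since each side of an item lies in a neighbourhood in F. Thus G has a d-cut exactly when the instance has a solution. ∎

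## 6. d-Loading is NP-hard for d ≥ 8

Satisfiability is NP-complete when every clause has two or three literals, on distinct variables, and every variable occurs at most three times [12]. After repeatedly deleting clauses that contain a pure literal, we may assume that every literal occurs at most twice.

For each occurrence of a literal ℓ in a clause γ, create two red vertices s(γ,ℓ) and t(γ,ℓ), called *ports*.

A *q-block* is a complete bipartite graph with q blue and d−1 red vertices. Each of its items will contain all its blue vertices and omit at most q−2 of its red vertices. Such an item has at least d+1 vertices.

The graph F is the union of the following blocks, which are disjoint except for the ports named.

- **Variable block.** For each variable x, take a 4-block containing the ports t(γ,ℓ) with ℓ ∈ {x, ¬x}. It has items u_x and u_{¬x}. The item u_ℓ omits exactly the ports of the literal opposite to ℓ.
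- **Connector block.** For each occurrence (γ,ℓ), take a 3-block containing s(γ,ℓ) and t(γ,ℓ). Its *s-item* omits only t(γ,ℓ), and its *t-item* omits only s(γ,ℓ).
- **Clause block.** For each clause γ, take a 3-block containing the ports s(γ,ℓ) with ℓ ∈ γ. For each ℓ ∈ γ it has an item w(γ,ℓ), which omits only s(γ,ℓ).

The capacities are as follows. In each row, degree plus capacity is at most d, because d ≥ 8.

| Vertex | Degree | Capacity |
|---|---|---|
| blue vertex | d−1 | 1 |
| t(γ,ℓ) | 7 | 1 |
| s(γ,ℓ) | 6 | (size of γ) − 1 |
| other red vertex | 3 or 4 | 3 |

In any solution, at most one item of each block chooses its blue side.

Suppose there is a solution. Make ℓ true whenever u_ℓ chooses its blue side, and set the remaining variables arbitrarily. This is consistent.

Every clause γ has a literal ℓ such that all items w(γ,ℓ′) with ℓ′ ≠ ℓ choose their red sides. These items use up the capacity of s(γ,ℓ). So the s-item of the connector chooses blue, and the t-item chooses red. This uses up the capacity of t(γ,ℓ), so u_ℓ chooses blue. Hence γ is satisfied.

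Conversely, take a satisfying assignment and select one true occurrence in each clause. Choose the blue side for

- u_ℓ, for every true literal ℓ;
- w(γ,ℓ) and the s-item, for every selected occurrence (γ,ℓ);
- the t-item, for every other occurrence.

Choose the red side for all other items. Every block then has exactly one blue choice, and every t-port has load at most 1. A selected port s(γ,ℓ) receives load |γ|−1 from its clause block and none from its connector. Any other port s(γ,ℓ) receives |γ|−2 and 1. All other red vertices lie in at most three items. So this is a solution. ∎

## 7. d-Loading is polynomial-time solvable for d ≤ 7

Let d ≤ 7. In this section, neighbourhoods and degrees refer to F. In set expressions, an item u stands for R_u ∪ B_u.

Every item containing an edge xy loads x or y. So we reject if some edge lies in more than 2d items. From now on, every vertex lies in at most 2d² items.

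Call a vertex *narrow* if its capacity is 1, and *wide* if its capacity is at least 2. A wide vertex has degree at most d−2 ≤ 5.

### 7.1 Reduction rules

To *fix* an item to a side is to delete the item and lower the capacities on that side by one. We reject if a capacity becomes negative. Fixing cannot turn an unsolvable instance into a solvable one. A rule is *safe* if it keeps solvable instances solvable.

We repeatedly apply the first applicable rule of the following four. Each application takes polynomial time and removes an item.

**Rule 1.** Suppose some set of at most three items, taken on its own, has no solution in which its member u chooses the side S. Fix u to its other side.

**Rule 2.** Suppose two items have the same two sides, and one of these sides contains a narrow vertex. Fix one of the two items to the other side.

**Rule 3.** Suppose there are a set Z of at most ten vertices and a vertex z ∉ Z such that some item meets Z, and every item meeting Z lies in Z ∪ {z}. By brute force, find a solution for the items meeting Z that minimises the load of z, and fix them accordingly. Reject if there is none.

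Rule 1 is clearly safe. Rule 2 is safe because the two items are interchangeable and cannot both load the narrow vertex. Rule 3 is safe because its items meet the other items only in z.

Once Rule 1 does not apply, every vertex of an item has positive capacity, and hence degree at most d−1. So every side has at most d−1 vertices, and therefore at least two. Moreover:

> **(T)** If an item has a side {b, b′} of size two, then its other side has size d−1 and equals both N(b) and N(b′). Both b and b′ are narrow.

**Rule 4.** Suppose an item u has a side of size two, say B_u = {b₁,b₂}; the red case is symmetric. Let 𝒩 be the set of other items that meet B_u. If some x ∈ R_u lies in more than c(x) items of 𝒩, fix u to R_u. Otherwise fix u to B_u.

**Lemma 13.** Rule 4 is safe when Rules 1–3 do not apply.

*Proof.* By (T), every item of 𝒩 has its red side inside R_u. If u chooses B_u, then all items of 𝒩 must choose their red sides. So the first alternative is safe. Now assume

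(∗) every x ∈ R_u lies in at most c(x) items of 𝒩.

Take a solution in which u chooses R_u. We find one in which u chooses B_u. To *switch* an item is to change its chosen side.

If at most one item loads a vertex of B_u, switch u and that item, if it exists. This gives a solution.

Otherwise there are distinct items v and v′ loading b₁ and b₂ respectively. As b₁ and b₂ are narrow, b₂ ∉ v and b₁ ∉ v′. Put I = R_v ∩ R_{v′} ⊆ R_u. By (∗), every vertex of I is wide.

Switching u, v and v′ raises the loads on I by one and raises no other load. So we may assume that some a ∈ I has load c(a). It is loaded by u and by c(a)−1 other items, none of which is v or v′. By (∗), one of these other items, w, is not in 𝒩.

Put E = N(a)∖{b₁,b₂}. Then |E| ≤ d−4 ≤ 3, and E contains B_v∖{b₁}, B_{v′}∖{b₂} and B_w. In particular |R_w| ≥ 5. If

(†) B_w ⊆ B_v ∪ B_{v′} and I ⊆ R_w,

then switching u, v, v′ and w raises no load, and we are done. So assume that (†) fails. By (T) we have:

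(‡) if |B_w| = 2 and B_w meets B_v ∪ B_{v′}, then I ⊆ R_w.

We show that d = 7, that |N(a)| = 5, and that

- (i) some five-element set I′ ⊆ I is complete to N(a);
- (ii) four vertices of N(a) have all their neighbours in R_u.

In each case below, the four vertices in (ii) are b₁, b₂, b₃, b₄.

*Case 1: B_v and B_{v′} intersect.* Their common vertices are loaded twice, so they are wide. By (T), both B_v and B_{v′} have at least three vertices. So each contains at least two vertices of E, and B_w meets B_v.

If |B_w| = 2, then I ⊆ R_w by (‡). If |B_w| = 3, then B_w = E contains a wide vertex b ∈ B_v ∩ B_{v′}. Since |N(b)| ≤ 5 ≤ |R_w|, we get R_w = N(b) ⊇ I.

As (†) fails, B_w has a vertex b₅ outside B_v ∪ B_{v′}. Hence d = 7, E = {b₃,b₄,b₅}, B_v = {b₁,b₃,b₄} and B_{v′} = {b₂,b₃,b₄}. The vertices b₃ and b₄ are wide, and |R_v|, |R_{v′}| ≥ 5. So N(b₃) = N(b₄) = I and |I| = 5. Take I′ = I.

In the remaining cases, B_v and B_{v′} are disjoint subsets of N(a). One of them has size two, so by symmetry let B_v = {b₁,b₃}. By (T), R_v = N(b₃) = R_u, and so I = R_{v′}.

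*Case 2: B_{v′} = {b₂,b₄}.* By (T), N(b₄) = I = R_u. If B_w ⊆ {b₃,b₄}, then (†) holds by (‡). So d = 7 and E = {b₃,b₄,b₅} with b₅ ∈ B_w. Since B_w also contains b₃ or b₄, we have R_w ⊆ I. Let I′ consist of five vertices of R_w.

*Case 3: B_{v′} = {b₂,b₄,b₅}.* Then d = 7, N(a) = B_v ∪ B_{v′} and |I| ≥ 5. Let I′ consist of five vertices of I. As (†) fails, I ⊄ R_w, so (‡) gives B_w = {b₃,b₄,b₅}. Hence R_w ⊆ N(b₃) = R_u. The set R_w ∪ I has at least six vertices, so it equals R_u. Therefore N(b₄) = R_u.

This proves (i) and (ii). Put Z = I′ ∪ N(a), and let z be the unique vertex of R_u∖I′.

Each vertex of N(a) has at most one neighbour outside I′. Since sides have at least two vertices, every item meeting Z meets I′. The vertices of I′ are wide, so the blue side of such an item lies in N(a). This side contains one of the four vertices in (ii), so the red side lies in R_u. Thus every item meeting Z lies in Z ∪ {z}. Rule 3 applies, a contradiction. ∎

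### 7.2 Clusters

Assume now that no rule applies. Then every side has at least three vertices.

Two distinct items *overlap* if they share both a red and a blue vertex. They are *linked* if they share a wide vertex. The degree bounds give three facts.

- **(O1)** If u and v overlap, then |u ∪ v| ≤ 2d−2, and so |u∖v| ≤ d−3.
- **(O2)** If u and v are linked, then they overlap, because a wide vertex has at most five neighbours. In this case |u ∪ v| ≤ 2d−3, and so |u∖v| ≤ d−4.
- **(O3)** If u and v share a vertex x but do not overlap, then d = 7 and x is narrow. Their sides opposite to x are triples that partition N(x).

A *cluster* is a connected component of the graph on the items in which linked items are adjacent.

**Lemma 14.** If u is linked to some item, then u is linked to every item that it overlaps.

*Proof.* Suppose u is linked to v, and overlaps w without being linked to it. Then

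|u∖v| + |u∖w| ≤ 2d−7 < d+1 ≤ |u|.

So there is a vertex x ∈ u ∩ v ∩ w. Let y ∈ u ∩ w have the colour opposite to x. Both x and y are narrow, and each of u and w loads one of them. So v can never load x, and Rule 1 applies, a contradiction. ∎

**Lemma 15.** Suppose that distinct items u and w are both linked to v, but not to each other. Then d = 7 and, after possibly exchanging the colours:

(a) B_u and B_w are disjoint triples, and each contains a wide vertex;

(b) every vertex of R_u ∩ R_w is narrow and has neighbourhood B_u ∪ B_w;

(c) |R_u| = |R_w| = 5 and R_v ⊆ R_u ∩ R_w.

In particular, one side of v contains only narrow vertices.

*Proof.* Since |v∖u| + |v∖w| ≤ 2d−8 < |v|, there is x ∈ u ∩ v ∩ w, say red. By Lemma 14, u and w do not overlap. By (O3), d = 7, the sides B_u and B_w are disjoint triples, and (b) holds. Hence |R_u|, |R_w| ≥ 5.

The side B_v lies in N(x) = B_u ∪ B_w and meets both triples. If all its vertices were narrow, choosing B_v would force both u and w to load x, and Rule 1 would apply. So B_v contains a wide vertex b, say in B_u. Then R_v ⊆ N(b) = R_u and |R_u| = 5.

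By (b), every red vertex shared by v and w is now narrow. So v and w share a wide blue vertex b′. Then R_v ⊆ N(b′) = R_w and |R_w| = 5. ∎

**Lemma 16.** In the situation of Lemma 15, every item in the cluster of v is contained in u ∪ w.

*Proof.* Put B\* = B_u ∪ B_w, and let 𝒦 be the set of items that contain a wide vertex of B\*. Then u, v, w ∈ 𝒦.

A wide vertex of B\* has neighbourhood R_u or R_w. So every y ∈ 𝒦 has R_y ⊆ R_u or R_y ⊆ R_w. Both R_y and R_u ∩ R_w have at least three vertices, so they intersect. By Lemma 15(b), B_y ⊆ B\*. Thus y ⊆ u ∪ w.

It remains to show that 𝒦 is closed under links. Suppose an item y′ ∉ 𝒦 shares a wide vertex x with some y ∈ 𝒦. Then x is red, and by symmetry x ∈ R_u. So u has wide vertices on both sides, and it is linked to both y′ and v. By the last sentence of Lemma 15, applied with u as the middle item, y′ is linked to v. But all wide vertices of v lie in B\*. So y′ ∈ 𝒦, a contradiction. ∎

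In every cluster, therefore, either the items are pairwise linked or they all lie in the union of two items. Each item has at most 2d vertices, and each vertex lies in at most 2d² items. So **clusters have bounded size**.

### 7.3 Reduction to 2-SAT

We regard sides of different items as different objects, even when they are equal as sets. A side is *exposed* if it meets an item of another cluster.

A set of exposed sides in a cluster is *unavoidable* if every solution of that cluster, taken on its own, chooses at least one of them. If the cluster has no solution, then the empty set is unavoidable.

**Lemma 17.** Every inclusion-minimal unavoidable set has at most two members.

*Proof.* This is clear for a cluster with one item, so consider a larger cluster.

Let S be an exposed side, and let x ∈ S lie in an item z of another cluster. By Lemma 14, no item of our cluster overlaps z. By (O3), d = 7, the vertex x is narrow, and

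(§) every item of the cluster that contains x has the triple N(x)∖z as its side opposite to x.

So an exposed side has at least five vertices, and its opposite side has three. In particular, each item has at most one exposed side.

Suppose first that the items of the cluster are pairwise linked, and that a minimal unavoidable set has at least three members. Two of them have the same colour, say R_y and R_{y′}. By minimality, some solution of the cluster avoids both, and so chooses B_y and B_{y′}.

These two sides intersect by (O2). A common vertex b is loaded twice, so it is wide. Hence R_y = N(b) = R_{y′}, and (§) gives B_y = B_{y′}. As R_y contains a narrow vertex, Rule 2 applies, a contradiction.

Otherwise the cluster contains items u, v, w as in Lemma 15. Let y be an item with an exposed side, and let x be a vertex that y shares with another cluster. By Lemma 16 we may assume that x ∈ u.

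The side of u containing x is exposed, so it is R_u. By (§), B_y = B_u. This triple contains a wide vertex, so R_y = R_u. Since Rule 2 does not apply, y and u are the same item. Thus only u and w can have exposed sides, and the cluster has at most two exposed sides in total. ∎

Introduce a Boolean variable p_S for each exposed side S, meaning that S may be chosen. Take the following clauses:

- ¬p_S ∨ ¬p_{S′}, whenever S and S′ intersect and belong to different clusters;
- the disjunction of the p_S over each minimal unavoidable set.

Clusters have bounded size, so this formula can be built in polynomial time. By Lemma 17 it is a 2-SAT formula.

A vertex shared by different clusters is narrow. So a solution of the instance satisfies the formula, by making p_S true exactly when S is chosen.

Conversely, take a satisfying assignment. In each cluster, the exposed sides with p_S false contain no unavoidable set. So the cluster has a solution that avoids all of them. The first kind of clause ensures that no vertex is loaded by two different clusters. Together these solutions therefore form a solution of the instance.

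Since 2-SAT is polynomial-time solvable, so is d-Loading for d ≤ 7. ∎

## 8. Proof of the dichotomy

*Proof of Theorem 1(3).* For d ≤ 7, combine Proposition 11 with Section 7. For d ≥ 8, combine Proposition 12 with Section 6. Membership in NP is clear. ∎

*Proof of Theorem 2.* As observed in [10], adding isolated vertices to the forbidden graph preserves polynomial-time solvability. Indeed, an (H₀+sP₁)-free graph either is H₀-free or has a dominating set of at most |V(H₀)|+s vertices, and in the latter case Lemma 5(b) applies. So Theorem 1 gives all the polynomial cases.

By Theorem A, the problem is NP-complete unless H is a disjoint union of paths with no induced 3P₂. Apart from isolated vertices, such a graph consists of at most one path with at most seven vertices, or of two paths with at most four vertices each. Hence H ⊆ᵢ sP₁+2P₄, or H ⊆ᵢ sP₁+P₆, or H = sP₁+P₇, for some s.

The only one of these cases not listed as polynomial is H = sP₁+P₇ with d ≥ 8. It is NP-complete by Theorem 1(3). ∎
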